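\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[h-principle for distributions with one ample slice]{h-principle for distributions with one ample slice and its failure for fat distributions}
\author{Claude}
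\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An open $\mathrm{Diff}$-invariant first order relation on distributions is given by an open invariant set of Levi maps. We prove that, in any rank and corank, the relative multi-parametric $C^0$-close $h$-principle holds as soon as each connected component of this set has a \emph{single} ample principal slice. In corank two we obtain a complete answer: this $h$-principle holds if and only if no component consists of fat pencils. This extends a theorem of Jovanovic and Zelenko from one relation in odd rank to all relations in all ranks, and proves the even rank part of a conjecture of Mart\'inez-Aguinaga, del Pino and Zelenko. We also prove the $h$-principle for distributions of odd rank all of whose nonzero complex Levi forms have a one-dimensional kernel in corank three, the last corank in which they exist, and for the complement of any invariant semialgebraic singularity of codimension at least two. Finally, we show that this $h$-principle fails for fat distributions of every corank, and we construct closed manifolds with fat corank two distributions which are formally homotopic but not homotopic.
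\end{abstract}
\maketitle

\section{Introduction}

A distribution of rank $r$ and corank $k$ on a manifold $M$ of dimension $r+k$ is a smooth field $D$ of tangent $r$-planes. Given a non-integrability condition, one wants to know which manifolds carry distributions satisfying it and when two such distributions are homotopic. Gromov's $h$-principle \cite{Gr86,EM}, when it holds, turns both questions into algebraic topology. On open manifolds it holds for every open $\mathrm{Diff}$-invariant condition. On closed manifolds the answer depends on the condition: it is negative for contact structures \cite{Ben} and positive for even-contact ones \cite{McD}.

We begin by describing the conditions to be considered. Throughout, $r\ge2$, $k\ge1$, and
\[
V=\R^r,\qquad Q=\R^k,\qquad E=\Lambda^2V^*\otimes Q,\qquad G=\GL(V)\times\GL(Q).
\]
Elements of $E$ are called \emph{Levi maps} (\emph{pencils}, if $k=2$). For $\omega\in E$ and a real or complex covector $\alpha$ on $Q$, we write $\omega_\alpha$ for the $2$-form $\alpha\circ\omega$. The Lie bracket of sections of $D$ induces a section $L_D$ of $\Lambda^2D^*\otimes TM/D$. Its value at a point is an element of $E$, defined up to the action of $G$.

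\begin{definition}
A \emph{Levi class} is an open $G$-invariant subset $\U\subset E$. A \emph{formal $\U$-distribution} is a pair $(D,\Omega)$, where $D$ is a distribution and $\Omega$ is a section of $\Lambda^2D^*\otimes TM/D$ with values in $\U$. It is \emph{holonomic} if $\Omega=L_D$, and then $D$ is called a \emph{$\U$-distribution}.
\end{definition}

Levi classes are the same thing as open $\mathrm{Diff}$-invariant first order relations. Indeed, write a germ of a distribution as $dz=a(x,z)\,dx$ with $a(0)=0$. Coordinate changes $z\mapsto z+S(x,x)+T(x,z)$, with $S,T$ bilinear, remove from the $1$-jet of $a$ everything except the Levi map. Moreover, the $1$-jets with a given plane and Levi map form an affine space. So, up to a contractible choice, formal $\U$-distributions are the formal solutions of the relation in the usual sense.

\begin{definition}\label{def:complete}
A Levi class $\U$ satisfies the \emph{complete $h$-principle} if the following holds for all manifolds $M$ (of dimension $r+k$) and $W$ without boundary and every closed set $C\subset M\times W$. Any smooth family of formal $\U$-distributions on $M$, parametrized by $W$ and holonomic near $C$, is homotopic relative to $C$ to a holonomic family, by a homotopy which moves the underlying distributions arbitrarily little in the $C^0$-topology.
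\end{definition}

Taking $W=\R^q$ and $C=M\times\{|w|\ge1\}$, one recovers the multi-parametric $C^0$-close $h$-principle. In particular, the spaces of genuine and formal $\U$-distributions are then weakly homotopy equivalent.

Two Levi classes will play a special role. A Levi map $\omega$ is \emph{fat} if $\omega_\alpha$ is nondegenerate for every real $\alpha\ne0$. Fat distributions of corank one are contact structures. Fat distributions of corank two are also called elliptic, and their rank is divisible by $4$. For odd rank $r=2N+1$ put
\begin{equation}\label{eq:K}
\K=\{\omega\in E:\ \dim\ker\omega_\alpha=1\ \text{ for all nonzero }\alpha\in Q^*\otimes\C\}.
\end{equation}
The complex $2$-forms with a larger kernel make up a cone of codimension $3$. Hence $\K$ is empty for $k\ge4$, while for $k\le3$ its complement is an algebraic set of codimension at least $4-k$.

The closest earlier results establish the $h$-principle for the following classes.
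\begin{enumerate}
\item Even-contact structures, that is, $\K$ for $k=1$ (McDuff \cite{McD}).
\item Step two distributions of rank greater than two (Mart\'inez-Aguinaga and del Pino \cite{MAdP}). This was extended in \cite{MA} to the higher order relation of maximal growth.
\item Hyperbolic distributions with $r=4$, $k=2$ \cite{MAdP}.
\item Corank two distributions of odd rank and maximal first Kronecker index, that is, $\K$ for $k=2$ (Jovanovic and Zelenko \cite[Theorem 1.4]{JZ}).
\end{enumerate}
In (1), (2) and (4) the relation is ample and Gromov's convex integration applies. In (3) it is not, and the proof uses convex integration with avoidance. Result (4) is the odd rank part of a conjecture stated in \cite[Section 1]{MAdP} jointly with Zelenko. The even rank part predicts the $h$-principle for hyperbolic corank two distributions of every even rank; the relations in question are not ample \cite[Appendix C]{JZ}. In the opposite direction, it is conjectured in \cite[Remark 1.9]{MAdP} that the $h$-principle fails for elliptic distributions of rank $4$. Fern\'andez, del Pino and Zhou \cite{FPZ} found rigidity for submanifolds of fat manifolds. They ask whether the $h$-principle fails for fat distributions of corank $k>1$ on closed manifolds, and conjecture that it does for $k=2$.

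Our results rest on a weakening of ampleness. For a nonzero $\xi\in V^*$, the \emph{$\xi$-slice} through $\omega$ is the affine space $\omega+\xi\wedge(V^*\otimes Q)$. It consists of the Levi maps which agree with $\omega$ on the hyperplane $\ker\xi$, and it is the image in $E$ of a principal subspace of the jet space.

\begin{definition}
A point $\omega\in\U$ is \emph{ample} if there is at least one slice $\mathcal S$ through $\omega$ such that the connected component of $\omega$ in $\U\cap\mathcal S$ has convex hull $\mathcal S$.
\end{definition}

Gromov's theorem asks for this property at every point and for every slice. Our main theorem asks for it once in each component.

\begin{theorem}\label{thm:main}
Let $\U$ be a Levi class of arbitrary rank and corank. If every connected component of $\U$ contains an ample point, then $\U$ satisfies the complete $h$-principle.
\end{theorem}

In corank two this criterion is sharp, and it decides the question for all first order relations.

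\begin{theorem}\label{thm:two}
Let $k=2$. A Levi class satisfies the complete $h$-principle if and only if none of its connected components consists entirely of fat pencils. In particular, if $r$ is not divisible by $4$, then every Levi class satisfies it.
\end{theorem}

Theorem \ref{thm:two} contains (3) and (4) and proves the even rank part of the conjecture above. For example, in rank $2N$ consider the condition that the binary form $\Pf(\omega_\alpha)$ has exactly $j$ real roots, all simple, where $j\le N$ and $j\equiv N \pmod 2$. It satisfies the complete $h$-principle if and only if $j\ge1$. In higher corank we prove the following.

\begin{theorem}\label{thm:higher}
A Levi class $\U$ satisfies the complete $h$-principle in each of the following cases:
\begin{enumerate}
\item $r$ and $k$ are arbitrary, and $E\setminus\U$ lies in a semialgebraic set of codimension at least two;
\item $r$ is odd, $k=3$, and $\U\supset\K$.
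\end{enumerate}
Consequently, $\K$ satisfies the complete $h$-principle in every odd rank and in every corank in which it is nonempty.
\end{theorem}

The necessity in Theorem \ref{thm:two} is a case of the first part of the next theorem. The second part proves the two rigidity conjectures of \cite{MAdP,FPZ} quoted above, with no relative or $C^0$-closeness requirement.

\begin{theorem}\label{thm:fat}
\begin{enumerate}
\item Let $r$ and $k$ be arbitrary. If a connected component of a Levi class $\U$ consists of fat Levi maps, then the complete $h$-principle for $\U$ fails on some closed nilmanifold.
\item For every $l\ge1$ there is a closed manifold of dimension $4l+2$ with two fat corank two distributions which are homotopic as formal fat distributions, but not through fat distributions.
\end{enumerate}
\end{theorem}

We do not know whether Theorem \ref{thm:two} remains true for $k\ge3$. Its condition is necessary in every corank, but for $k\ge3$ we prove sufficiency only under the hypothesis of Theorem \ref{thm:main}.

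The proof of Theorem \ref{thm:main} runs as follows. Holonomic approximation reduces the problem to small holes, along whose boundary the Levi map is almost constant. By inserting a wiggled wall inside a hole, we can move this boundary value along any path. So it suffices to know how to fill holes with one particular boundary value. We move it to an ample point, then by averaging to a Levi map with a kernel, and finally, using the kernel and the group $G$, to zero. Such a hole can be filled because $\U$ is a cone. The averaging step is a form of Gromov's convex hull extension \cite{Gr86,Sp}. The walls are related to the way Massot and Theilli\`ere \cite{MT} derive holonomic approximation from convex integration.

Section \ref{sec:tools} recalls corrugations and holonomic approximation, and Section \ref{sec:main} proves Theorem \ref{thm:main}. In Section \ref{sec:ample} we find ample points, which gives Theorem \ref{thm:higher} and the sufficiency in Theorem \ref{thm:two}. Theorem \ref{thm:fat} is proved in Section \ref{sec:fat}, which is independent of Sections \ref{sec:tools}--\ref{sec:ample}.

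\section{Corrugations and holonomic approximation}\label{sec:tools}

The two tools of this section are standard. We fix Euclidean norms on all vector spaces.

Let $O$ be an open subset of $V\times Q\times\R^q$, with points $y=(x,z,w)$. A smooth map $a\colon O\to V^*\otimes Q$ defines the family of distributions $dz=a(y)\,dx$ with parameter $w$. We identify each plane with $V$ by $dx$ and its normal space with $Q$ by $dz-a\,dx$. The Levi map then becomes a function $L_a\colon O\to E$, namely
\begin{equation}\label{eq:levi}
L_a(u,v)=\partial_u\,a(v)-\partial_v\,a(u)+\partial_{a(u)}\,a(v)-\partial_{a(v)}\,a(u),\qquad u,v\in V.
\end{equation}
Here the first two derivatives are taken in $x$ and the last two in $z$. The group $G$ acts by linear changes of $x$ and $z$, and $a\mapsto L_a$ is equivariant.

\begin{lemma}\label{lem:corr}
Let $\xi\in V^*$ and $\delta>0$, and let $O'\subset O$ be open. Let $\gamma\colon O\times\R/\Z\to V^*\otimes Q$ be continuous, with compact support in $O'\times\R/\Z$ and with $\int_0^1\gamma(y,s)\,ds=0$. For every $a$ there are a number $\nu$ and a smooth map $a'$ such that $a'-a$ has compact support in $O'$, and
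\[
|a'-a|<\delta,\qquad \bigl|L_{a'}(y)-L_a(y)-\xi\wedge\gamma\bigl(y,\nu\xi(x)\bigr)\bigr|<\delta .
\]
\end{lemma}

\begin{proof}
After a uniform approximation we may assume that $\gamma$ is smooth. Put
\[
a'(y)=a(y)+\frac1\nu\int_0^{\nu\xi(x)}\gamma(y,s)\,ds .
\]
The primitive of $\gamma$ is periodic in $s$. Hence $a'-a$ and its $z$-derivatives are $O(1/\nu)$, and $\partial_u(a'-a)=\xi(u)\gamma(y,\nu\xi(x))+O(1/\nu)$ for $u\in V$. Substitute this in \eqref{eq:levi} and take $\nu$ large.
\end{proof}

We use the Holonomic Approximation Theorem in its relative form \cite[Theorem 3.1.1 and the remarks after it]{EM}. On a noncompact manifold, closeness is measured by arbitrary positive continuous functions.

\begin{theorem}[Eliashberg--Mishachev]\label{thm:HA}
Let $X\to Y$ be a fiber bundle over a triangulated manifold, $A$ the codimension one skeleton of $Y$, and $\mathbf F$ a section of the $1$-jet bundle of $X$ which is holonomic near a subcomplex $C'$. Then there are an arbitrarily $C^0$-small diffeomorphism $h$ of $Y$, equal to the identity near $C'$, and a section $f$ of $X$ defined near $h(A)\cup C'$, such that $J^1f$ is arbitrarily close to $\mathbf F$ and equals $\mathbf F$ near $C'$.
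\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

Fix a Levi class $\U$. Until Subsection \ref{sec:global} we work in the local model of Section \ref{sec:tools}, with arbitrary $q$ and $O$.

Call a continuous map $\Omega\colon O\to\U$ \emph{trivial} if a compactly supported homotopy in $\U$ joins it to a map whose image lies in a convex subset of $\U$.

\begin{lemma}\label{lem:trivial}
Two trivial maps which agree outside a compact set are joined by a compactly supported homotopy in $\U$.
\end{lemma}

\begin{proof}
We may assume that the maps $\Omega_1,\Omega_2$ take values in convex sets $B_1,B_2\subset\U$ and agree outside a compact set $K$. Pick $b\in\Omega_1(O\setminus K)\subset B_1\cap B_2$ and a compactly supported function $\chi\colon O\to[0,1]$ equal to $1$ on $K$. Then $\Omega_i$ is linearly homotopic in $B_i$ to $(1-\chi)\Omega_i+\chi b$, and this map does not depend on $i$.
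\end{proof}

\begin{definition}
A smooth map $a\colon O\to V^*\otimes Q$ is \emph{correctable} if it is a uniform limit of smooth maps $a'$ such that each $a'-a$ has compact support and each $L_{a'}$ is a trivial map into $\U$.

A continuous path $c\colon[0,1]\to E$ is \emph{$\eps$-admissible} if $\U$ contains the open $\eps$-ball about $c(0)$ and the following holds for all $O$ and $a$: if
\[
|L_a-c(t)|<\eps\quad\text{on }O
\]
for some continuous compactly supported function $t\colon O\to[0,1]$, then $a$ is correctable. A path is \emph{admissible} if it is $\eps$-admissible for some $\eps>0$.
\end{definition}

An admissible path is allowed to leave $\U$. Correctability is invariant under the coordinate changes in $G$. Also, $a$ is correctable if it is a uniform limit of correctable maps, each of which agrees with $a$ outside a compact set. We use these two facts without further comment, and we reparametrize concatenated paths by $[0,1]$.

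\subsection{Walls}

For a function $\rho\colon O\to[0,1]$, we think of $\{0<\rho<1\}$ as a wall separating $\{\rho=0\}$ from $\{\rho=1\}$. The next lemma finds, inside a given wall, a thinner one on which the Levi map has been displaced along a prescribed path.

\begin{lemma}\label{lem:wall}
Let $\rho\colon O\to[0,1]$ be continuous, with $\Sigma=\{0<\rho<1\}$ relatively compact in $O$. Let $c\colon[0,1]\to E$ be any continuous path and $\delta>0$. For every $a$ there are a smooth map $a'$ and continuous functions $\tau,\rho'\colon O\to[0,1]$ such that
\begin{enumerate}
\item $a'-a$ and $\tau$ have compact support in $\Sigma$, and $\rho'=\rho$ outside $\Sigma$;
\item $\tau=1$ on $\{0<\rho'<1\}$;
\item $|a'-a|<\delta$ and $|L_{a'}-L_a-c(\tau)+c(0)|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $c(t)=c(0)+t\,\xi\wedge\beta$ with $\beta\in V^*\otimes Q$. Put
\[
\psi(y,s)=\rho(y)-\tfrac12-\tfrac14\sin2\pi s .
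\]
For $0<\eta<1/16$ choose continuous functions $\chi,\kappa\colon\R\to[0,1]$ as follows: $\chi=1$ on $[-\eta,\eta]$ and $\chi=0$ outside $[-2\eta,2\eta]$, while $\kappa=0$ on $(-\infty,-\eta]$ and $\kappa=1$ on $[\eta,\infty)$. The function $\chi(\psi(y,s))$ vanishes unless $y$ lies in the compact set $\{1/8\le\rho\le7/8\}\subset\Sigma$. Its mean $m(y)=\int_0^1\chi(\psi(y,s))\,ds$ tends to $0$ uniformly as $\eta\to0$. Fix $\eta$ so that $m\,|\xi\wedge\beta|<\delta/2$. Apply Lemma \ref{lem:corr}, with error $\delta/2$, to $\gamma=(\chi(\psi)-m)\beta$, and set
\[
\tau(y)=\chi\bigl(\psi(y,\nu\xi(x))\bigr),\qquad \rho'(y)=\kappa\bigl(\psi(y,\nu\xi(x))\bigr).
\]
Properties (1)--(3) follow.

The elements $\xi\wedge\beta$ span $E$. So in general it suffices, by uniform approximation, to treat a polygonal path with edges $\xi_i\wedge\beta_i$, $1\le i\le n$, the $i$-th edge being traversed on $[\frac{i-1}n,\frac in]$. Put $\rho_0=\rho$ and apply the case already proved to the edges in turn, with error $\delta/n$. The $i$-th step starts from $\rho_{i-1}$ and produces functions $\tau_i$ and $\rho_i$. Wherever $\tau_{i+1}>0$ we have $0<\rho_i<1$, and hence $\tau_i=1$. Therefore $\tau=\frac1n\sum\tau_i$ satisfies $c(\tau)-c(0)=\sum\tau_i\,\xi_i\wedge\beta_i$, and we take $\rho'=\rho_n$.
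\end{proof}

\subsection{Prolongation of admissible paths}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every path in $\U$ is admissible.
\item If $c$ is $\eps$-admissible, then $c$ followed by any path in the closed $\eps/2$-ball about $c(1)$ is admissible.
\item Let $c$ be admissible, and let $c([t_0,1])$ lie in a slice for some $t_0<1$. Then every point $b$ of the convex hull of $c([t_0,1])$ is the end of an admissible path starting at $c(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\U$ contain the $\eps$-neighborhood of $c$. If $|L_a-c(t)|<\eps$, then $L_a$ itself is a trivial map into $\U$, as the homotopy $L_a-c(t)+c(st)$, $s\in[0,1]$, shows.

(2) The concatenation stays within $\eps/2$ of $t\mapsto c(\min(2t,1))$, so it is $\eps/2$-admissible.

(3) Let $c$ be $\eps$-admissible, and let the slice be a $\xi$-slice. Write $b$ as a finite convex combination of points of $c([t_0,1])$. A loop which spends most of its time at these points, in the right proportions, gives a continuous map $\vartheta\colon\R/\Z\to[t_0,1]$ with $|\int_0^1c(\vartheta(s))\,ds-b|<\eps/2$. Put
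\[
\theta(t,s)=\begin{cases}t,&t\le t_0,\\ t_0+\dfrac{t-t_0}{1-t_0}\,(\vartheta(s)-t_0),&t\ge t_0,\end{cases}
\qquad\quad \hat c(t)=\int_0^1c(\theta(t,s))\,ds .
\]
Then $c(\theta(t,s))-\hat c(t)=\xi\wedge\gamma(t,s)$, where $\gamma$ is continuous, has zero mean in $s$, and vanishes for $t\le t_0$.

Suppose that $|L_a-\hat c(t)|<\eps$ for a compactly supported function $t$. Apply Lemma \ref{lem:corr} to $\gamma(t(y),s)$, with $O'$ a relatively compact neighborhood of the support of $t$. For small $\delta$ we get
\[
|L_{a'}-c(t')|<\eps,\qquad t'(y)=\theta\bigl(t(y),\nu\xi(x)\bigr),
\]
and $t'$ has compact support. So $a'$ is correctable, and hence so is $a$. Thus $\hat c$ is $\eps$-admissible, and by (2) it can be prolonged to $b$.
\end{proof}

The next lemma is the place where the invariance of $\U$ enters.

\begin{lemma}\label{lem:group}
Let $c$ be $\eps$-admissible, and extend it by $c(t)=c(1)$ for $t\in[1,2]$. Let $g\colon[0,2]\to G$ be a path with $g=1$ on $[0,1]$. If
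\[
|g(t)^{-1}L_a-c(t)|<\eps/2
\]
for some continuous compactly supported function $t\colon O\to[0,2]$, then $a$ is correctable. In particular, the path $t\mapsto g(t)c(t)$ is admissible.
\end{lemma}

\begin{proof}
We cut $O$ into regions on which $g(t)$ is almost constant, using walls on which the Levi map is brought back into $\U$. Choose a subdivision $1=t_0<\dots<t_m=2$ and put $g_j=g(t_j)$. For $1\le j\le m$, let $\rho_j\colon O\to[0,1]$ equal $0$ where $t\le t_{j-1}$, equal $1$ where $t\ge t_j$, and be affine in $t$ in between. The walls $\Sigma_j=\{t_{j-1}<t<t_j\}$ are disjoint and relatively compact. Apply Lemma \ref{lem:wall} to each $\rho_j$ and the path $\tau\mapsto g_jc(1-\tau)$. We obtain one map $a'$, arbitrarily close to $a$, and functions $\tau_j,\rho_j'$. Put
\[
\sigma=\min(t,1)-\sum_j\tau_j,\qquad \Omega=L_{a'}-g(t)\bigl(c(\sigma)-c(0)\bigr).
\]
The function $\sigma$ takes values in $[0,1]$. On $\Sigma_j$ the difference $L_{a'}-L_a$ is within $\delta$ of $g_j(c(\sigma)-c(1))$, and $g(t)$ is close to $g_j$. Outside these walls $L_{a'}=L_a$ and $c(\sigma)=c(t)$. So, if the subdivision is fine and $\delta$ is small,
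\begin{equation}\label{eq:34}
|g(t)^{-1}L_{a'}-c(\sigma)|=|g(t)^{-1}\Omega-c(0)|<\tfrac34\eps\quad\text{on }O .
\end{equation}
In particular $\Omega$ takes values in $\U$. It is trivial, as the homotopy $g(st)g(t)^{-1}\Omega$, $s\in[0,1]$, shows.

Put $\phi=\sum_j\rho_j'$ and consider the disjoint open sets $O_j=\{|\phi-j|<\frac12\}$, $0\le j\le m$. On $O_j$ we have $t_{j-1}\le t\le t_{j+1}$, where $t_{-1}=0$ and $t_{m+1}=2$. For a fine subdivision, \eqref{eq:34} therefore gives
\begin{equation}\label{eq:Oj}
|g_j^{-1}L_{a'}-c(\sigma)|<\eps,\qquad |g_j^{-1}\Omega-c(0)|<\eps\quad\text{on }O_j .
\end{equation}
The fineness needed here and above depends only on $c$, $g$ and $\eps$.

Where $\phi$ is not an integer, some $\tau_j$ equals $1$, so $\sigma=0$. Hence $\sigma|_{O_j}$ is supported in the compact set $\{\phi=j\}\cap\operatorname{supp}t$. Outside these compact sets, $L_{a'}=\Omega$. By the first inequality in \eqref{eq:Oj} and the admissibility of $c$, used in the coordinates changed by $g_j$, the map $a'|_{O_j}$ is correctable. Correcting on all the $O_j$, we obtain a map $a''$ on $O$, arbitrarily close to $a'$, with $L_{a''}$ taking values in $\U$. By the second inequality in \eqref{eq:Oj}, the map $\Omega|_{O_j}$ is trivial. So Lemma \ref{lem:trivial}, applied on each $O_j$, joins $L_{a''}$ to $\Omega$ by a compactly supported homotopy. Thus $L_{a''}$ is trivial, and $a$ is correctable.
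\end{proof}

\subsection{Filling a hole}

From now on we assume that every component of $\U$ contains an ample point.

\begin{proposition}\label{prop:zero}
Every $\omega_0\in\U$ is joined to $0$ by an admissible path.
\end{proposition}

\begin{proof}
Call $b\in E$ \emph{reachable} if it is the end of an admissible path starting at $\omega_0$. Join $\omega_0$ in $\U$ to an ample point $\omega_1$, whose ample slice is, say, a $\xi_1$-slice. Choose $e\in V$ with $\xi_1(e)=1$. The point $b_1=\omega_1-\xi_1\wedge\iota_e\omega_1$ lies in this slice and satisfies $\iota_eb_1=0$. By ampleness, we can continue our path inside the intersection of $\U$ with the slice so that it visits finitely many points whose convex hull contains $b_1$. By Lemma \ref{lem:basic}(1) and (3), $b_1$ is reachable.

We claim that if $b$ is reachable and $\iota_eb=0$, then $b+\xi\wedge\mu\otimes v$ is reachable for all $v\in Q$ and all $\xi,\mu\in V^*$ vanishing on $e$. We may assume $\xi\neq0$. For small $\delta>0$, Lemma \ref{lem:basic}(2) allows us to prolong the path along segments from $b$ to $b_-$ and then to $b_+$, where
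\[
b_\pm=b\pm\delta\,\xi\wedge\xi_1\otimes v .
\]
Pull-back by the shear $u\mapsto u+s\mu(u)e$ of $V$ fixes $b$ and $\xi$, and sends $\xi_1$ to $\xi_1+s\mu$. Letting $s$ run from $0$ to $2/\delta$, we can therefore prolong the path further, by Lemma \ref{lem:group}, to
\[
b'=b+\xi\wedge(\delta\xi_1+2\mu)\otimes v .
\]
Everything we have added lies in the $\xi$-slice through $b$. By Lemma \ref{lem:basic}(3), the point $\frac12(b_-+b')=b+\xi\wedge\mu\otimes v$ is reachable. This proves the claim.

The new point is again annihilated by $\iota_e$, so the claim can be iterated. Since $-b_1$ is a finite sum of terms $\xi\wedge\mu\otimes v$ of the above kind, $0$ is reachable.
\end{proof}

\begin{proposition}\label{prop:fill}
Every $\omega_0\in\U$ is the center of an open ball $B\subset\U$ with the following property: if $L_a$ takes values in $B$ outside a compact subset of $O$, then $a$ is correctable.
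\end{proposition}

\begin{proof}
Let $c$ be an $\eps$-admissible path from $\omega_0$ to $0$, and let $B$ have radius $\eps/4$. Suppose that $L_a\in B$ outside a compact set $K$. Choose a compactly supported function $\rho\colon O\to[0,1]$ equal to $1$ on $K$, and apply Lemma \ref{lem:wall} to $\rho$, $c$ and any $\delta<\eps/4$. Since $\rho'=1$ on $K$, we get
\[
|L_{a'}-c(\tau)|<\eps/2\quad\text{on }\{\rho'<1\}.
\]
Put $t=\tau$ on $\{\rho'=0\}$ and $t=1+\rho'$ on $\{\rho'>0\}$. This function has compact support, and it is continuous because $\tau=1$ on $\{0<\rho'<1\}$. The set $\{\rho'=1\}$ is compact, so $|L_{a'}|<R\eps/2$ on it for some $R\ge1$. For $t\in[1,2]$, let $g(t)\in\GL(Q)$ be multiplication by $R^{t-1}$. Since $c(1)=0$, the hypothesis of Lemma \ref{lem:group} holds for $a'$ on each of the sets $\{\rho'=0\}$, $\{0<\rho'<1\}$ and $\{\rho'=1\}$. So $a'$ is correctable. As $\delta$ is arbitrary, so is $a$.
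\end{proof}

\subsection{Reduction to holes and the end of the proof}\label{sec:global}

Let $F=(D,\Omega)$ be a family of formal $\U$-distributions over $Y=M\times W$, holonomic near $C$. Every $y\in Y$ has a coordinate neighborhood $O_y$ as in Section \ref{sec:tools}, on which $D$ is a graph over $V$ and $\Omega$ takes values in the ball $B_y$ which Proposition \ref{prop:fill} assigns to $\Omega(y)$. Triangulate $Y$ so finely that each closed simplex lies in some $O_y$, and each closed simplex meeting $C$ lies in an open set where $F$ is holonomic. Let $C'$ be the union of the simplices meeting $C$.

Regard $D$ as a section of the Grassmann bundle of $TM$, pulled back to $Y$. The $1$-jets of such sections with a given value and a given Levi map form an affine space. So $F$ lifts to a section $\mathbf F$ of the $1$-jet bundle, equal to $J^1D$ near $C'$. Apply Theorem \ref{thm:HA} and cut off. We obtain a family $F'=(D',\Omega')$, arbitrarily close to $F$, which is holonomic near $h(A)\cup C'$ and equals $F$ near $C'$. If the approximation is close enough, then $F'$ is joined to $F$ by a small homotopy relative to $C$. Moreover, for each top simplex $\Delta$, the set $h(\Delta)$ still lies in the chosen chart $O_y$, where $D'$ is a graph over $V$ and $\Omega'(h(\Delta))\subset B_y$.

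Let $O$ be the interior of $h(\Delta)$, where $\Delta\not\subset C'$, and let $a$ represent $D'$ on $O$. Outside a compact subset of $O$ we have $L_a=\Omega'\in B_y$. Proposition \ref{prop:fill} gives a map $a'$, arbitrarily close to $a$ and equal to it outside a compact set, such that $L_{a'}$ is a trivial map into $\U$. By Lemma \ref{lem:trivial}, a compactly supported homotopy in $\U$ joins $\Omega'|_O$ to $L_{a'}$. Together with the linear homotopy from $a$ to $a'$, it deforms $F'|_O$ to a holonomic family. The sets $O$ are disjoint, locally finite and disjoint from $C$, so these deformations can be performed simultaneously. This proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:higher} and of the sufficiency in Theorem \ref{thm:two}}\label{sec:ample}

By Theorem \ref{thm:main}, we only have to find an ample point in each component. For $\xi\ne0$ put $H=\ker\xi$ and choose $e$ with $\xi(e)=1$. A $\xi$-slice then consists of the Levi maps
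\[
\bar\omega+\xi\wedge\beta,\qquad \beta\in H^*\otimes Q,
\]
where $\bar\omega\in\Lambda^2H^*\otimes Q$ is fixed and forms on $H$ are extended by zero on $e$.

\subsection{The case when the complement has codimension at least two}

Let $E\setminus\U$ lie in a semialgebraic set $\Sigma$ of codimension at least two, which we may take to be closed. Then $\U$ is connected. For fixed $\xi$, the slices are the fibers of the linear surjection $E\to\Lambda^2H^*\otimes Q$, so a generic slice meets $\Sigma$ in codimension at least two. The intersection of $\U$ with such a slice is connected and dense, and its convex hull is the whole slice. This proves Theorem \ref{thm:higher}(1).

\subsection{The case of corank two}

We use two consequences of the Kronecker--Weierstrass classification of real pairs of skew-symmetric forms (\cite{Ga}; see \cite[Proposition 1.3 and Theorem 3.7]{JZ}).
\begin{enumerate}
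\item[(a)] In dimension $2n+1$, the set $\K$ is a single $G$-orbit. For $\omega\in\K$, define a vector $X(\alpha)$ by $\omega_\alpha^{\,n}=\iota_{X(\alpha)}\mathrm{vol}$. Then the coordinates of $X(\alpha)$ span the space of binary forms of degree $n$.
\item[(b)] In even dimension, two pencils whose Pfaffians $\Pf(\omega_\alpha)$ have the same roots in $\C\mathrm P^1$, all simple, are $\GL(V)$-equivalent.
\end{enumerate}

If $r$ is odd, then by (a) every nonempty Levi class contains the dense orbit $\K$, whose complement has codimension at least two. If $r=2$, every nonempty Levi class contains $E\setminus\{0\}=\R^2\setminus\{0\}$. In both cases Theorem \ref{thm:higher}(1) applies.

Let $r=2N\ge4$, and consider a component of $\U$ containing a pencil $\omega$ which is not fat. Choose a basis of $Q$ in which $\omega=(\omega_1,\omega_2)$ with $\omega_1$ degenerate. Perturb $\omega_1$ so that its rank is exactly $2N-2$, and then $\omega_2$ so that $\omega_1^{N-1}\wedge\omega_2\ne0$. Now $P(\alpha)=\Pf(\omega_\alpha)$ has a simple real root, so it takes both signs. This property is open. After one more perturbation we may also assume that all roots of $P$ are simple, and that the restriction $\bar\omega$ of $\omega$ to a fixed hyperplane $H=\ker\xi$ lies in the set $\K$ for $H$.

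On the $\xi$-slice through $\omega$ we have
\[
(\bar\omega_\alpha+\xi\wedge\beta_\alpha)^N=N\,\xi\wedge\beta_\alpha\wedge\bar\omega_\alpha^{\,N-1}.
\]
So the Pfaffian is a fixed nonzero multiple of $\beta_\alpha(X(\alpha))$, where $X$ is associated with $\bar\omega$ as in (a). Therefore it defines a linear map from the slice \emph{onto} the space of binary forms of degree $N$. Put
\[
\mathcal P=\{\,c\,P\circ h:\ c>0,\ h\in\GL^+(Q^*)\,\}.
\]
The preimage of $\mathcal P$ in the slice is connected and contains $\omega$. By (b) it lies in $G\omega\subset\U$. It remains to see that the convex hull of $\mathcal P$ is the whole space. Let $h$ tend to a rank one map $\alpha\mapsto\ell(\alpha)\alpha_0$. We find that the closure of $\mathcal P$ contains $cP(\alpha_0)\ell^N$ for all $c>0$, all $\alpha_0$ and all linear forms $\ell$. Since $P$ takes both signs, it contains all real multiples of the powers $\ell^N$, and these powers span. So the convex hull of $\mathcal P$ is dense, and hence is the whole space. Thus $\omega$ is ample, which proves the sufficiency in Theorem \ref{thm:two}.

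\subsection{The case of corank three: reduction to ternary forms}

Let $r=2N+1$ and $k=3$. Since $\K$ is dense, every component of a Levi class containing $\K$ contains a component of $\K$. So it suffices to treat $\U=\K$.

Let $S=\bigoplus S_d$ be the ring of real polynomials on $Q^*\cong\R^3$. View $\omega\in E$ as a skew-symmetric matrix of linear forms. Let $p$ be the column of its signed principal Pfaffians $p_1,\dots,p_{2N+1}\in S_N$, so that $\omega p=0$, and let $I(\omega)$ be the ideal they generate. Then $\omega\in\K$ if and only if the $p_i$ have no common zero in $\C\mathrm P^2$.

\begin{lemma}\label{lem:rotate}
Let $\omega\in\K$. If $I(\omega)$ contains nonzero forms $P\in S_N$ and $R\in S_{N+1}$ without common zeros in $\R\mathrm P^2$, then $\omega$ is an ample point of $\K$.
\end{lemma}

\begin{proof}
Write $P=\sum\xi_ip_i$ and $R=\sum\ell_ip_i$, where $\xi=(\xi_i)\in V^*$ and $\ell=(\ell_i)\in V^*\otimes Q$. Then $P$ is a nonzero multiple of the Pfaffian of the restriction $\bar\omega$ of $\omega$ to $H=\ker\xi$. Write $\omega=\bar\omega+\xi\wedge\beta$. On $V\oplus\R e'$, with last coordinate $\xi'$, the Levi map $\tilde\omega=\omega+\xi'\wedge\ell$ has Pfaffian $\pm R$. Let $\omega^\theta$ be the pull-back of $\tilde\omega$ by the map $V\to V\oplus\R e'$ which is the identity on $H$ and sends $e$ to $e\cos\theta+e'\sin\theta$. For $0\le\theta\le\pi$ this is a path in the slice from $\omega$ to $\bar\omega-\xi\wedge\beta$, and both ends lie in $\K$.

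Let $\alpha\ne0$ be real. If $P(\alpha)\ne0$, then $\omega^\theta_\alpha$ is nondegenerate on $H$. If $R(\alpha)\neq0$, then it is the restriction of a nondegenerate form to a hyperplane. In both cases its kernel is a line. So the path lies in the open subset of the slice where the condition in \eqref{eq:K} holds for all real $\alpha$.

We check that the non-real points $[\alpha]\in\C\mathrm P^2$ remove from the slice only a semialgebraic set of codimension at least two. The condition can fail at $\alpha$ only if $P(\alpha)=0$. In that case the kernel of $\bar\omega_\alpha$ on $H\otimes\C$ is two-dimensional, because $\omega\in\K$. The condition then fails for $\bar\omega+\xi\wedge\beta'$ exactly when $\beta'_\alpha$ vanishes on this kernel (cf.\ \cite[Lemma 3.5]{JZ}). As $\re\alpha$ and $\im\alpha$ are independent, $\beta'\mapsto\beta'_\alpha$ is onto $H^*\otimes\C$. So we get four independent real equations, while $[\alpha]$ varies in a set of real dimension two.

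Hence $\bar\omega\pm\xi\wedge\beta$ lie in the same component of the intersection of $\K$ with the slice. Rescaling $e$ shows that this component is a cone with vertex $\bar\omega$. Its convex hull is an open cone containing its vertex, so it is the whole slice.
\end{proof}

To deform an arbitrary $\omega\in\K$ to one as in Lemma \ref{lem:rotate}, we use a classical description of $\K$. For a linear functional $F$ on $S_{2N-2}$, let $\Ann F$ be the homogeneous ideal whose part of degree $d$ is $\{f\in S_d: F(fS_{2N-2-d})=0\}$, where $S_j=0$ for $j<0$. Call $F$ \emph{nondegenerate} if the quadratic form $f\mapsto F(f^2)$ on $S_{N-1}$ is nondegenerate.

By Macaulay's theorem, the graded Artinian Gorenstein quotients of $S$ of socle degree $2N-2$ are exactly the rings $S/\Ann F$ with $F\ne0$. The theorem of Buchsbaum and Eisenbud (\cite[Theorem 2.1]{BE}; for the graded form see \cite[Appendix B]{IK}) gives two further facts. First, for $\omega\in\K$ the ring $S/I(\omega)$ is Gorenstein, with minimal free resolution
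\begin{equation}\label{eq:BE}
0\to S(-2N-1)\xrightarrow{\ p\ }S(-N-1)^{2N+1}\xrightarrow{\ \omega\ }S(-N)^{2N+1}\xrightarrow{\ p^T\ }S .
\end{equation}
Second, every graded Artinian Gorenstein quotient of $S$ has a self-dual minimal resolution whose middle map is a skew-symmetric matrix of forms, of odd size, and the principal Pfaffians of this matrix generate the ideal.

\begin{lemma}\label{lem:lift}
If $\omega\in\K$, then $I(\omega)=\Ann F$ for some nondegenerate $F$. For every path $F_t$ of nondegenerate functionals starting at $F$, there is a path $\omega_t$ in $\K$ starting at $\omega$ with $I(\omega_t)=\Ann F_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:BE}, the socle degree of $S/I(\omega)$ is $2N-2$, and $I(\omega)$ has no nonzero elements of degree $N-1$. This gives the first claim.

Let $J=\Ann F_t$. It has no nonzero elements of degree less than $N$, so its relations have degree at least $N+1$. Self-duality matches generators of degree $d$ with relations of degree $2N+1-d$. Hence all generators have degree $N$ and all relations have degree $N+1$. Gorenstein duality gives $\dim J_N=\dim S_N-\dim S_{N-2}=2N+1$. So $J=I(\omega')$ for some $\omega'\in\K$. Given a basis $p$ of $J_N$, we may change the basis of $V$ so that the Pfaffian column of $\omega'$ is proportional to $p$.

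Any skew-symmetric matrix $\omega''$ of linear forms with $\omega''p=0$ is a multiple of $\omega'$. Indeed, exactness of \eqref{eq:BE} gives $\omega''=B\omega'$ for a constant matrix $B$, and skew-symmetry gives $\omega''=\omega'B^T$. Then $\omega'B^Tp=0$, so $B^Tp$ is a constant multiple of $p$, again by exactness. As the $p_i$ are linearly independent, $B$ is scalar.

The spaces $(\Ann F_t)_N$ have constant dimension, so they have continuous bases $p(t)$ starting at the Pfaffian column of $\omega$. The skew-symmetric linear solutions of $\omega''p(t)=0$ form a line bundle over $[0,1]$. Take for $\omega_t$ a nowhere vanishing section of it which starts at $\omega$.
\end{proof}

\subsection{The case of corank three: deformation of a nondegenerate functional}

By Lemmas \ref{lem:rotate} and \ref{lem:lift}, the following statement completes the proof of Theorem \ref{thm:higher}(2).

\begin{proposition}
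Every nondegenerate $F$ is joined, through nondegenerate functionals, to one whose annihilator contains nonzero forms of degrees $N$ and $N+1$ without common zeros in $\R\mathrm P^2$.
\end{proposition}

\begin{proof}
Choose real linear forms $\ell_0,\dots,\ell_N$ defining distinct lines, no three of them concurrent. For $i<j$, let $\alpha_{ij}$ be a nonzero real vector on which $\ell_i$ and $\ell_j$ vanish, and put $f_{ij}=\prod_{n\ne i,j}\ell_n$. Then $f_{ij}$ vanishes at all of these vectors except $\alpha_{ij}$. Since there are $\binom{N+1}2=\dim S_{N-1}$ pairs, the forms $f_{ij}/f_{ij}(\alpha_{ij})$ are a basis of $S_{N-1}$.

Let $A$ be the matrix of the quadratic form of $F$ in this basis, and let $\ev_\alpha$ denote evaluation at $\alpha$. The matrix of $F+\sum t_{ij}\ev_{\alpha_{ij}}$ is $A+\diag(t_{ij})$, and its determinant is an affine function of each $t_{ij}$. Fix $T>\|A\|$. An affine function which is nonzero at $0$ has no zero on one of the segments $[0,T]$, $[-T,0]$. So we can move the $t_{ij}$, one after another, from $0$ to values $\pm T$ without losing nondegeneracy. Since $T>\|A\|$, we can then shrink the summand $F$ to zero. Thus $F$ is joined to
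\[
F_0=\sum_{i<j}t_{ij}\ev_{\alpha_{ij}},\qquad t_{ij}=\pm T .
\]

Now put
\[
P_i=\prod_{n\ne i}\ell_n,\qquad P=\sum_iP_i,\qquad f=\sum_{i<j}f_{ij},\qquad R_\eps=\prod_n\ell_n-\eps\,|\alpha|^2f,
\]
where $|\alpha|^2$ is the sum of the squares of the coordinates. Note that $P^2=\sum P_i^2+2R_0f$. Let $\eps>0$, and suppose that $\alpha\ne0$ is a real common zero of $P$ and $R_\eps$. Then $\sum P_i(\alpha)^2+2\eps|\alpha|^2f(\alpha)^2=0$. The vanishing of all $P_i$ forces $\alpha$ to be proportional to some $\alpha_{ij}$, and there $f\ne0$. So $P$ and $R_\eps$ have no common real zero.

On the line $\ell_i=0$ we have $P=P_i$. So the common zeros of $P$ and $R_0$ in $\C\mathrm P^2$ are exactly the points $[\alpha_{ij}]$. Isolated intersection points of complex plane curves persist under perturbation. Hence $P$ and $R_\eps$ have complex common zeros $\alpha_{ij}(\eps)$ tending to $\alpha_{ij}$ as $\eps\to0$. The functional
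\[
F_\eps=\sum_{i<j}t_{ij}\re\ev_{\alpha_{ij}(\eps)}
\]
has $P$ and $R_\eps$ in its annihilator. For small $\eps$, the segment from $F_0$ to $F_\eps$ consists of nondegenerate functionals.
\end{proof}

\section{Proof of Theorem \ref{thm:fat}}\label{sec:fat}

\subsection{Preliminaries}

We use the following invariant, taken from \cite{FPZ}. Let $D^\perp\subset T^*M$ be the annihilator of $D$, with projection $\pi$ to $M$, and let $\lambda$ be the restriction to it of the Liouville form. If $D$ is fat, then $d\lambda$ is symplectic on $D^\perp\setminus0$. This manifold is the symplectization of a cooriented contact manifold $Z(D)=(D^\perp\setminus0)/\R_+$. Suppose that $M$ is closed and that $D,D'$ are homotopic through fat distributions. By Gray's theorem, $Z(D)$ and $Z(D')$ are contactomorphic. More precisely, there is a diffeomorphism
\begin{equation}\label{eq:gray}
\Psi\colon D^\perp\setminus0\to D'^\perp\setminus0,\qquad \Psi^*\lambda=\lambda,\qquad \pi\circ\Psi\ \text{ homotopic to }\ \pi .
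\end{equation}

\subsection{The case of a fat component in arbitrary corank}

A \emph{plastikstufe} in a cooriented contact manifold of dimension $2m+1$ is an embedded $\mathbb D^2\times S$, with $S$ closed of dimension $m-1$, on which some contact form restricts to an integrable $1$-form of the following kind. It equals $x\,dy-y\,dx$ near $\{0\}\times S$, has no other zeros, and pulls back to zero on the boundary. Its remaining leaves form a circle of copies of $(0,1)\times S$, which start at $\{0\}\times S$ and are asymptotic to the boundary. These properties of the $1$-form persist when it is pulled back to the product with a closed manifold. We need three known results.
\begin{enumerate}
\item[(A)] If a closed contact manifold contains a plastikstufe, then each of its contact forms has a contractible closed Reeb orbit (Albers and Hofer \cite{AH}).
\item[(B)] Every sphere of odd dimension at least $3$, and hence every open ball of such a dimension, has a contact structure containing a plastikstufe (Niederkr\"uger and van Koert \cite{NvK}).
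\item[(C)] Let an open relation on sections of a natural bundle over a contact manifold be invariant under contact isotopies. Then, on some neighborhood of any polyhedron of positive codimension, every formal solution is homotopic to a genuine one (Gromov \cite{Gr86}; see \cite[Theorem 15.2.1]{EM}).
\end{enumerate}

Let $\mathcal C$ be a component of $\U$ consisting of fat Levi maps. It is an open cone, so it contains some $\omega=(\omega_1,\dots,\omega_k)$ with even integer coefficients. Give $V\times Q$ the group law
\[
(x,z)(x',z')=\bigl(x+x',\,z+z'+\tfrac12\omega(x,x')\bigr),
\]
and put $M=\Z^{r+k}\backslash(V\times Q)$. The left-invariant forms $\alpha_j=dz_j-\frac12\omega_j(x,dx)$ define a distribution $D_0$ on $M$ with Levi map $\omega$. On $Z(D_0)=M\times S^{k-1}$, the contact form $\sum u_j\alpha_j$, $|u|=1$, has Reeb field $\sum u_j\partial_{z_j}$. This field has no closed orbits in the cover $V\times Q\times S^{k-1}$, and hence no contractible closed orbits in $Z(D_0)$. By (A), $Z(D_0)$ contains no plastikstufe.

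The manifold $M$ contains the open set $B\times T^{k-1}$, where $B=(0,1)^{r+1}$ has coordinates $(x,z_1)$ and the torus has coordinates $z_2,\dots,z_k$. By (B), there is a contact form $\vartheta$ on $B$ with a plastikstufe $\Pi$. Since $B$ is contractible, the symplectic bundle $(\ker\vartheta,d\vartheta)$ can be identified with the trivial bundle with fiber $(V,\omega_1)$. Consider the relation
\[
(d\vartheta,d\lambda_2,\dots,d\lambda_k)|_{\ker\vartheta}\in\U
\]
on tuples of $1$-forms $\lambda_2,\dots,\lambda_k$ on $B$. It is open, and it is invariant under contactomorphisms because $\U$ is $G$-invariant. The forms $\omega_2,\dots,\omega_k$, used as formal differentials, give a formal solution on all of $B$. By (C), it is homotopic to a genuine solution on a neighborhood $B'$ of $\Pi$. Then
\[
D'=\ker\vartheta\cap\bigcap_{j\ge2}\ker(dz_j+\lambda_j)
\]
is a fat $\U$-distribution on $B'\times T^{k-1}$. The section $\vartheta$ of $D'^\perp$ embeds $\Pi\times T^{k-1}$ in $Z(D')$ as a plastikstufe.

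By construction, $D'$ is formally homotopic to the restriction of a formal $\U$-distribution $F'$ which is defined on all of $B\times T^{k-1}$, is $T^{k-1}$-invariant, and has Levi map equivalent to $\omega$ at each point. The pair $F_0=(D_0,L_{D_0})$ has the same properties. In the coordinate frame, $F'$ and $F_0$ are thus maps from $B$ to one orbit of $\GL(r+k,\R)$. This orbit has at most two components. After applying a reflection of $B$ to the whole construction if necessary, we may assume that both maps land in the same one. Then they are homotopic, as $B$ is contractible. Cutting off the resulting homotopy from $F_0$ to $(D',L_{D'})$, we obtain a formal $\U$-distribution on $M$ which is homotopic to $F_0$ and equals $(D',L_{D'})$ near $\Pi\times T^{k-1}$.

Suppose that the complete $h$-principle holds on $M$. Its relative part gives a $\U$-distribution $D_1$ which is formally homotopic to $D_0$ and equals $D'$ near $\Pi\times T^{k-1}$. Its one-parametric part gives a path of $\U$-distributions from $D_0$ to $D_1$. Along this path the Levi maps stay in $G\mathcal C$, which is open and closed in $\U$, so they are fat. Hence $Z(D_0)$ is contactomorphic to $Z(D_1)$, which contains a plastikstufe. This contradiction proves Theorem \ref{thm:fat}(1), and with it the necessity in Theorem \ref{thm:two}.

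\subsection{Examples of formally homotopic fat distributions which are not homotopic}

The examples imitate the tight contact structures on $T^3$ obtained from one another by finite covers \cite{Ka}. Number fields are used as in \cite{MNW}. We will need the following fact, due to Lalonde and Sikorav \cite{LS}, whose short proof we recall.

\begin{lemma}\label{lem:LS}
If $T$ is a torus, then any two closed exact Lagrangian submanifolds $L,L'$ of $T^*T$ intersect.
\end{lemma}

\begin{proof}
Suppose not. By compactness there is a ball $U$ about $0\in T$ such that $(z,p)\in L$ and $(z',p)\in L'$ imply $z-z'\notin U$. Choose a function $h$ on $T$ with all its critical points in $U$. By Gromov's theorem \cite{Gr85}, a closed exact Lagrangian in the cotangent bundle of a closed manifold meets the graph of every exact $1$-form. Apply it in $T^*(T\times T)$ to the product of $L$ with the fiberwise negative of $L'$, and to the differential of $R\,h(z-z')$, where $R>0$. We get $(z,p)\in L$ and $(z',p)\in L'$ with $p=R\,dh(z-z')$. Since $p$ is bounded and $|dh|$ is bounded below outside $U$, this is impossible for large $R$.
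\end{proof}

Take a totally real number field of degree $l+1$. Its real embeddings map its ring of integers onto a lattice $\Lambda\subset\R^{l+1}$. By Dirichlet's unit theorem, the logarithms of the squares of its units form a lattice $\Gamma$ in $\mathfrak a=\{s\in\R^{l+1}:s_0+\dots+s_l=0\}$. For $\sigma\in\Gamma$, the matrix $e^{\sigma}=\diag(e^{\sigma_j})$ preserves $\Lambda$. Put
\[
T=\C^{l+1}/(\Lambda+i\Lambda),\qquad \widetilde M=\mathfrak a\times(\R/2\pi\Z)^l\times T,\qquad M=\widetilde M/\Gamma,
\]
where $\sigma$ acts by $(s,\phi,z)\mapsto(s+\sigma,\phi,e^{-\sigma}z)$. The manifold $M$ is closed, of dimension $4l+2$.

For $m\in\{1,3\}$, put $m_1=m$ and $m_2=\dots=m_l=1$. The complex $1$-forms
\[
\eta_0=e^{s_0}dz_0,\qquad \eta_j=e^{s_j+im_j\phi_j}dz_j,\qquad \zeta_j=d(s_j-s_0)+im_j\,d\phi_j\qquad(1\le j\le l)
\]
descend to $M$, and their real and imaginary parts form a coframe. Let $D_m$ be the kernel of $\eta=\eta_0+\dots+\eta_l$. We have
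\[
d\eta=ds_0\wedge\eta+\sum_{j=1}^l\zeta_j\wedge\eta_j .
\]
So $d\eta$ restricts to a complex symplectic form on $D_m\cong\C^{2l}$. The real part of any nonzero complex multiple of this form is nondegenerate, and hence $D_m$ is fat.

The pair $(D_m,L_{D_m})$ has a constant expression in the coframe, and this expression does not depend on $m$. The coframe for $m=3$ is obtained from the one for $m=1$ by multiplying $\im\zeta_1$ by $3$ and $\eta_1$ by $e^{2i\phi_1}$. This change is a null-homotopic map $M\to\GL^+(4l+2,\R)$, because it factors through twice a loop and the group has fundamental group $\Z/2$. Therefore $D_1$ and $D_3$ are formally homotopic.

Let $\widetilde D_m$ be the lift of $D_m$ to $\widetilde M$. Identify $\widetilde D_m^\perp\setminus0$ with $\widetilde M\times\C^*$ by letting $u\in\C^*$ correspond to $\re(u\eta)$. Then
\[
\lambda=\re\sum_{j=0}^lp_j\,dz_j,\qquad p_0=ue^{s_0},\qquad p_j=ue^{s_j+im_j\phi_j}\quad(1\le j\le l).
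\]
For $m=1$, the map $(s,\phi,u)\mapsto p$ is a diffeomorphism onto $(\C^*)^{l+1}$. So $(z,p)$ embeds $\widetilde D_1^\perp\setminus0$ in $T^*T$, and $\lambda$ becomes the Liouville form. For $m=3$ the same map is a threefold covering. The preimage of $p=(1,\dots,1)$ then gives three disjoint copies of $T$ in $\widetilde D_3^\perp\setminus0$, on each of which $\lambda$ restricts to the closed form $\theta=\re\sum dz_j$.

Suppose that $D_3$ is homotopic to $D_1$ through fat distributions. The map $\Psi$ of \eqref{eq:gray} lifts to a diffeomorphism $\widetilde D_3^\perp\setminus0\to\widetilde D_1^\perp\setminus0$ which preserves $\lambda$ and commutes up to homotopy with the projections to $\widetilde M$. It carries our three tori to disjoint embeddings $\iota\colon T\to T^*T$ with $\iota^*\lambda=\theta$ and with $z\circ\iota$ homotopic to the identity. After the fiberwise translation of $T^*T$ by $-\theta$, the Liouville form restricts on each of them to $\theta-(z\circ\iota)^*\theta$, which is exact. This contradicts Lemma \ref{lem:LS} and proves Theorem \ref{thm:fat}(2).\qed

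\end{document}
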